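\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\title{Regular affine actions and an embedding theorem for left braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that a group embeds in the multiplicative group of a left brace
with finitely generated additive group if and only if it is linear over
$\ZZ$. The multiplicative group can always be taken finitely presented.
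More precisely, the free product of any $\Lambda\le\GL_m(\ZZ)$ with a free
group of countable rank acts regularly by affine maps on some $\ZZ^n$, and
a free group of finite rank suffices when membership in $\Lambda$ is
decidable. A Clifford module provides a representation in which $\Lambda$
plays ping-pong on the whole lattice. Its orbits are then joined by
finitely many affine transformations that simulate a counter machine.
\end{abstract}

\section{Introduction}
Problem 20.126 of the Kourovka Notebook \cite{KN}, posed by Bardakov,
Neshchadim and Yadav, concerns the extent to which a finitely generated
additive group restricts the multiplicative group of a left brace. Here a
left brace is an abelian group $(B,+)$ with a second group operation
$\circ$ such that all the maps $y\mapsto x\circ y-x$ are additive. We show
that the only restriction on subgroups is linearity over $\ZZ$.

Write $\Aff_n(\ZZ)=\ZZ^n\rtimes\GL_n(\ZZ)$, and let $F_r$ and $F_\infty$
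be free groups of rank $r$ and of countably infinite rank. A subgroup of
$\GL_m(\ZZ)$ is \emph{recursive} if there is an algorithm deciding whether
a given matrix belongs to it.

\begin{theorem}\label{main}
For every $m\ge1$ there are integers $n,r\ge2$ such that the following
hold for all $\Lambda\le\GL_m(\ZZ)$.
\begin{enumerate}
\item[(a)] $\Aff_n(\ZZ)$ has a subgroup isomorphic to $\Lambda*F_\infty$
that acts regularly on $\ZZ^n$.
\item[(b)] If $\Lambda$ is recursive, then $\Aff_n(\ZZ)$ has a subgroup
isomorphic to $\Lambda*F_r$ that acts regularly on $\ZZ^n$.
\end{enumerate}
Each of these groups is the multiplicative group of a left brace with
additive group $\ZZ^n$.
\end{theorem}

\begin{theorem}\label{embedding}
\textup{(a)} The following conditions on a group $\Lambda$ are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ embeds in the multiplicative group of a left brace
with finitely generated additive group.
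\item[(ii)] $\Lambda$ embeds in $\GL_m(\ZZ)$ for some $m$.
\item[(iii)] $\Lambda$ embeds in a finitely presented group that is the
multiplicative group of a left brace with additive group $\ZZ^n$ for
some $n$.
\end{enumerate}
\textup{(b)} A finitely generated group is a retract of a finitely
generated multiplicative group of a left brace on some $\ZZ^n$ if and only
if it is isomorphic to a recursive subgroup of some $\GL_m(\ZZ)$.
\end{theorem}

For finite braces the analogous class consists of the finite solvable
groups. Etingof, Schedler and Soloviev \cite{ESS} proved solvability, and
Ced\'o, Jespers and del R\'io \cite{CJR} proved the embedding theorem.
Nasybullov \cite{Nas} gave nonsolvable examples with infinitely generated
additive group. Gong \cite{Gong} answered Problem 20.126 by making
$F_\infty$ act regularly on $\ZZ^2$; a free but intransitive action of
$F_2$ had been found by Sat\^o \cite{Sato}. By Theorem~\ref{main}, every
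finite simple group and every $\SL_m(\ZZ)$ is a free factor of a finitely
presented multiplicative group of a brace on a lattice. The free factor
$F_r$ cannot simply be omitted. An integral affine action of a finite
group, or of $\SL_3(\ZZ)$ \cite{Mar}, fixes a rational point, and is
therefore intransitive by the argument in \cite[\S1]{Gong}.

The linearity of $\Lambda*F_r$ over $\ZZ$ is a theorem of Danciger,
Gu\'eritaud and Kassel \cite{DGK}, whose ping-pong takes place in a convex
domain. We must control every lattice point. As for Nori's Schottky groups
\cite{Nori}, this calls for domains around subspaces of half the
dimension, and Lemma~\ref{linear} supplies such a domain for $\GL_m(\ZZ)$.
Part (a) of Theorem~\ref{main} then follows by Gong's method of adjoining
one generator for each missing orbit.

In part (b), finitely many generators have to join infinitely many orbits
without creating a cycle. We use transformations whose orbits in a small
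subspace are parabolas. Each of them joins points of that subspace in pairs
by an affine rule, and such rules suffice to run a counter machine, coded
by prime exponents as in Minsky \cite{Min} and Conway \cite{Con}. The
recursion theorem provides a program that joins the orbits of the very
group in which it runs.

\section{Domains for linear groups}
Throughout, $X=\ZZ^n$ with $n$ even. We order $X$ by Euclidean norm,
breaking ties lexicographically. Suppose that groups $G_i$ act freely on
$X$. Select a \emph{centre} in every orbit of every $G_i$, and join it by
an edge to each other point of that orbit. This gives the \emph{star
graph} $\mathcal G$, in which multiple edges are allowed. It is obtained
by contracting a forest in the bipartite incidence graph of points and
orbits. In the latter graph, paths without backtracking from $x$ to points
of $X$ correspond to reduced words applied to $x$. Hence
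\begin{equation}\label{tree}
 \text{the free product of the $G_i$ acts regularly on $X$}
 \iff\text{$\mathcal G$ is a tree.}
\end{equation}

A \emph{middle subspace} is a subspace of $\RR^n$ of dimension $n/2$. Two
of them are \emph{transverse} if they meet trivially. We use the same
symbol for a rational subspace and its real span. For a finite union $S$
of subspaces put
\[
 U_\varepsilon(S)=\{x:\dist(x,S)<\varepsilon\|x\|\}.
\]
Given such a cone $U$ and a number $K\ge1$, call a step from $x$ to $x'$
\emph{outward} if $x'\in U$ and $\|x'\|>K(1+\|x\|)$.

An automorphism $A$ of a rational space is \emph{standard} if in some
rational basis it is a direct sum of blocks
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $H^\pm$ be
its eigenspaces for the eigenvalues $\mu^{\pm1}$, where
$\mu=(3+\sqrt5)/2$, and write $h=h^++h^-$ accordingly. If $h$ is rational,
then $h^+$ and $h^-$ are Galois conjugate. Thus $H^\pm$ contain no nonzero
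rational vector, and for nonzero rational $h$ with bounded denominators
\begin{equation}\label{liouville}
 \|h^+\|\,\|h^-\|\ge c>0.
\end{equation}
Since $\GL_n(\QQ)$ is dense in $\GL_n(\RR)$, the pairs $(H^+,H^-)$ arising
from standard automorphisms of $\QQ^n$ are dense among all pairs of middle
subspaces.

Our transformations will depend on an integer $N$. The phrase \emph{for
large $N$} means for all positive multiples of a suitable integer. For
example, for large $N$ the matrix $A^N$ is integral and congruent to the
identity modulo any given number. The letters $c,C$ denote positive
constants depending only on the fixed data, never on $N$. The notation
$o(\cdot)$ refers to $N\to\infty$, uniformly in points and group elements.

\begin{lemma}\label{linear}
Let $G=\GL_m(\ZZ)$. For arbitrarily large even $n$ there are a
representation $G\to\GL_n(\ZZ)$, a point $\xi\in\QQ^n$, a middle subspace
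$S$ and a number $c_0>0$ with the following properties. The formula
$x\mapsto\xi+\lambda(x-\xi)$ defines a free action of $G$ on $X$. There is
an algorithm that finds the element of $G$ taking one given point of $X$
to another, or reports that there is none. Finally,
\begin{equation}\label{wander}
 \dist(x,S)+\dist(\lambda x,S)\ge c_0\max(\|x\|,\|\lambda x\|)
 \qquad(1\ne\lambda\in G,\ x\in\RR^n).
\end{equation}
\end{lemma}
\begin{proof}
We first arrange freeness. Let $\bar\lambda$ be the image of $\lambda$ in
$\Phi=\GL_m(\ZZ/2\ZZ)$. Consider the pairs of functions
$f:\Phi\to M_m(\ZZ)$ and $f':\Phi\to\ZZ$ such that $f(\phi)$ reduces to
$\phi$ for every $\phi$ and the values of $f'$ have sum $1$. They form a
coset of a lattice $Y$, and $G$ acts on this coset by
\[
 (\lambda f)(\phi)=\lambda f(\bar\lambda^{-1}\phi),\qquad
 (\lambda f')(\phi)=f'(\bar\lambda^{-1}\phi).
\]
The order of the stabilizer of $f'$ in $\Phi$ divides the sum of the
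values, so $f'$ and $\lambda f'$ determine $\bar\lambda$. Then $f$ and
$\lambda f$ determine $\lambda$, because the values of $f$ are nonsingular.
The pair of constant functions $(0,1/|\Phi|)$ is a fixed point in the
rational affine span of the coset. Translating the coset onto $Y$ gives a
free action $y\mapsto\xi+\lambda(y-\xi)$ on $Y$, with
$\xi\in Y\otimes\QQ$, for which the required algorithm exists.

Next put $b=(1,2,\dots,m)^T$ and associate with $\lambda$ the matrix
\[
 g=\begin{pmatrix}\lambda&b-\lambda b\\0&1\end{pmatrix}\in\GL_{m+1}(\ZZ).
\]
This is a homomorphism. If $\lambda\ne1$, then $g$ is not a signed
permutation matrix. Hence $\tr(g^Tg)\ge m+2$, and the largest singular
value $\sigma$ of $g$ satisfies $\sigma^2\ge1+1/(m+1)$. For any $j\ge1$
let $G$ act on
\[
 Q=M_{m+1}(\ZZ)\oplus M_{m+1}(\ZZ)\oplus\ZZ^j\oplus Y
 \quad\text{by}\quad
 \lambda(p,q,t,y)=(gpg^T,\,gqg^{-1},\,t,\,\lambda y).
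\]
On $R=(Q\oplus Q^*)\otimes\RR$, evaluation is an invariant quadratic form
of split signature. Let $B$ be its symmetric bilinear form. Identify
$Q^*\otimes\RR$ with $Q\otimes\RR$ by an inner product for which the four
summands are orthogonal and which is the usual one on the first three. The
dual action on the two matrix summands is then
$p\mapsto g^{-T}pg^{-1}$ and $q\mapsto g^{-T}qg^T$. The subspace
\[
 R^+=\bigl\{\bigl((p,q,t,y),(p+q,q,t,y)\bigr)\bigr\}
\]
is positive definite and has half the dimension of $R$, so its
$B$-orthogonal complement is negative definite. Let $\ell$ be the
functional $\tr p+t_1$ on $R^+$.

Given $\lambda\ne1$, choose unit vectors $a,a'$ with $ga=\sigma a'$ and
$g^Ta'=\sigma a$. Let $z\in R^+$ have the coordinates
\[
 p=-\frac{aa^T}{1+\sigma^2},\qquad q=aa^T,\qquad
 t=\Bigl(\frac{\sigma^2}{1+\sigma^2},0,\dots,0\Bigr),\qquad y=0.
\]
The matrix components of $\lambda z$ in $Q\otimes\RR$ are
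$p'=-\sigma^2a'a'^T/(1+\sigma^2)$ and $q'=a'a'^T$. Its dual matrix
components are $a'a'^T/(1+\sigma^2)=p'+q'$ and $q'$. Thus $z$ and
$\lambda z$ both lie in $R^+$, they are bounded independently of $\lambda$,
and
\begin{equation}\label{test}
 \ell(\lambda z)=0,\qquad
 \ell(z)=\frac{\sigma^2-1}{\sigma^2+1}\ge\frac1{2m+3}.
\end{equation}

Take for $X$ the exterior algebra of $Q\oplus Q^*$. Its rank $n$ grows
with $j$. It contains $Y$ as an invariant direct summand, so the first two
assertions hold. Let $\beta$ be the invariant symmetric form induced by
$B$ on $\RR^n=\bigwedge R$. For $z\in R$ let $\psi(z)$ be the sum of
exterior multiplication by $z$ and its $\beta$-adjoint. These operators are
$\beta$-self-adjoint and satisfy
\[
 \psi(z)\psi(z')+\psi(z')\psi(z)=2B(z,z'),\qquad
 \lambda\psi(z)=\psi(\lambda z)\lambda .
\]
Let $\theta$ be the isometry of $R$ that is $1$ on $R^+$ and $-1$ on its
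orthogonal complement, extended to $\bigwedge R$. It commutes with
$\psi(z)$ for $z\in R^+$, and $|x|^2=\beta(\theta x,x)$ is positive
definite. Choose $v\in R^+$ with $B(v,v)=1$ such that $B(\cdot,v)$ is a
positive multiple of $\ell$ on $R^+$. Then $\omega=\psi(v)\theta$ is a
$\beta$-self-adjoint involution. Let $S$ be its fixed space.

If $0\ne z\in R^+$ and $B(z,v)=0$, then $\psi(z)$ is invertible and
anticommutes with $\omega$. It therefore exchanges the two eigenspaces of
$\omega$, which are $\beta$-orthogonal. So $S$ is a middle subspace, and
$\beta(\psi(z)x,x)=0$ for $x\in S$. We also have $\psi(v)x=\theta x$ for
$x\in S$. Consequently, for every $z\in R^+$, the quadratic form
\[
 x\longmapsto\beta(\psi(z)x,x)-B(z,v)|x|^2
\]
vanishes on $S$. For bounded $z$ its absolute value is thus at most
$C\dist(x,S)\|x\|$. Apply this to both sides of the identity
$\beta(\psi(z)x,x)=\beta(\psi(\lambda z)\lambda x,\lambda x)$, with $z$ as
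in \eqref{test}. We obtain
\[
 c\|x\|^2\le\dist(x,S)\|x\|+\dist(\lambda x,S)\|\lambda x\|.
\]
Replacing $(\lambda,x)$ by $(\lambda^{-1},\lambda x)$ gives the same bound
for $c\|\lambda x\|^2$. Division by $\max(\|x\|,\|\lambda x\|)$ proves
\eqref{wander}.
\end{proof}

\begin{lemma}\label{thin}
Keep the notation of Lemma~\ref{linear}. Every nonempty open set of middle
subspaces contains the expanding space $H^+$ of a standard matrix $A$ with
the following property. Given $\varepsilon$ and $K$, for large $N$ the
formula
\[
 \lambda*x=\xi+A^N\lambda A^{-N}(x-\xi)
\]
defines an action of $G$ on $X$, conjugate in $\Aff_n(\ZZ)$ to that of
Lemma~\ref{linear}, such that the step from $x$ to $\lambda*x$ is outward
for $U=U_\varepsilon(H^+)$ whenever $\lambda\ne1$ and $x\in X\setminus U$.
\end{lemma}
\begin{proof}
Choose $A$ with $H^+$ in the given set and with $H^-$ so close to $S$ that
\eqref{wander} holds for $H^-$, with constant $c_0/2$. For large $N$ the
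map $x\mapsto\xi+A^N(x-\xi)$ belongs to $\Aff_n(\ZZ)$, and it conjugates
the two actions.

Let $x\in X\setminus U$ and $p=x-\xi$. Then $\|p^-\|\ge c(1+\|x\|)$. For
distant $x$ this follows from $x\notin U$. For the finitely many other
points it holds because $p$ is rational and nonzero; note that
$\xi\notin X$ by freeness. Thus $p_1=A^{-N}p$ satisfies
$\|p_1\|\ge c\mu^N(1+\|x\|)$ and $\dist(p_1,H^-)=o(\|p_1\|)$. By
\eqref{wander}, the vector $p_2=\lambda p_1$ has
$\|p_2^+\|\ge c\max(\|p_1\|,\|p_2\|)$. Therefore $p_3=A^Np_2$ satisfies
$\|p_3\|\ge c\mu^{2N}(1+\|x\|)$ and $\dist(p_3,H^+)=o(\|p_3\|)$. Since
$\lambda*x=\xi+p_3$, the step is outward.
\end{proof}

\section{Joining the orbits one at a time}
\begin{proof}[Proof of the affine assertion of Theorem~\ref{main}(a)]
Any $n$ provided by Lemma~\ref{linear} will do. We take the least point of
each orbit as its centre, and write $D_i$ for the set of points that are
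not least in their $G_i$-orbit. Let $G_0=\Lambda$ act as in
Lemma~\ref{thin}, with a cone $U_0$ so thin that some middle subspace meets
its closure only in zero. A point outside $U_0$ is least in its orbit, so
$D_0\subset U_0$.

Suppose that $G_0,\dots,G_{j-1}$ have been chosen, together with disjoint
cones $U_i$ whose closures meet some middle subspace only in zero. Suppose
also that the $D_i$ are disjoint and that $D_i\subset U_i\cup\{y_i\}$ for
$i\ge1$, where $y_i$ is the least nonzero point outside
$D_0,\dots,D_{i-1}$ and $y_i\in D_i$. Infinitely many lattice points lie
outside the cones, so the next point $y=y_j$ exists. Near the spare middle
subspace choose three pairwise transverse ones, two of which are the
eigenspaces $H^\pm$ of a standard matrix $A$. For small $\varepsilon$ the
cone $U_j=U_\varepsilon(H^+\cup H^-)$ misses the earlier cones, and the
third subspace serves as the new spare one.

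For large $N$ put $gx=y+A^Nx$ and $G_j=\langle g\rangle$. The only fixed
point of any nontrivial power of $g$ is $\zeta=(1-A^N)^{-1}y$. It tends to
the irrational point $y^-$, so $G_j$ acts freely on $X$ for large $N$.
Consider the lattice points $x\ne0,y$ for which $x\notin U_j$ or
$\|x\|\le\|y\|$. They satisfy $\|(x-\zeta)^\pm\|\ge c(1+\|x\|)$ for large
$N$. For distant points this is the cone condition, and for the finitely
many others the two components tend to $x^+\ne0$ and $(x-y)^-\ne0$. Since
$g^kx=\zeta+A^{Nk}(x-\zeta)$, we get $\|g^kx\|>\|x\|$ for all $k\ne0$.
Thus $D_j$ consists of $y=g0$ and of points of $U_j$ of norm greater than
$\|y\|$. It is therefore disjoint from the earlier sets, and the induction
continues.

The points $y_j$ increase, so the sets $D_j$ partition $X\setminus\{0\}$.
In the star graph each nonzero point is joined to exactly one smaller
point. The graph is therefore a tree, and \eqref{tree} applies.
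\end{proof}

\section{Domains for parabolic transformations}
All the remaining generators have the following form. Choose a
decomposition $\QQ^n=E\oplus H$, an endomorphism $\nu$ of $E$ whose kernel
equals its image, and a standard automorphism $A$ of $H$, where $H=0$ is
allowed. Choose also $z_0\in\QQ^n$ and $v\in E\cap X$ with $\nu v\ne0$. For
$x=z_0+y+h$, with $y\in E$ and $h\in H$, set
\begin{equation}\label{parabola}
 u^kx=z_0+y+kv+Nk\,\nu(2y+kv)+A^{Nk}h\qquad(k\in\ZZ).
\end{equation}
As $\nu^2=0$, these are the powers of one affine map $u$, which preserves
$X$ for large $N$. The vector $\nu y$ changes by $k\nu v$. Hence
$\langle u\rangle$ acts freely, and one can decide whether two points lie
in the same orbit. The \emph{subspaces of $u$} are the middle subspaces
$S^\pm=\ker\nu\oplus H^\pm$, and its cone is
$U=U_\varepsilon(S^+\cup S^-)$. A step from $x$ to $u^kx$, with $k\ne0$, is
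\emph{short} if $h=0$ and $\nu(2y+kv)=0$.

\begin{lemma}\label{outward}
Given $\varepsilon$ and $K$, for large $N$ every step from a point
$x\in X\setminus U$ to a point $u^kx$, $k\ne0$, is short or outward.
\end{lemma}
\begin{proof}
We treat $k>0$; for $k<0$ exchange the signs. Put $a=\|\nu(2y+kv)\|$.
Since $x\notin U$,
\[
 \|x\|\le\varepsilon^{-1}\dist(x,S^-)\le C(1+\|\nu y\|+\|h^+\|)
 \le C'(k+a+\|h^+\|).
\]
By \eqref{parabola}, the point $u^kx$ differs by $O(\|x\|+k)$ from the
vector $x^*=Nk\,\nu(2y+kv)+\mu^{Nk}h^+$ of $S^+$, and
$\|x^*\|\ge c(Nka+\mu^{Nk}\|h^+\|)$. It is therefore enough to prove that
$k+a+\|h^+\|=o(\|x^*\|)$ when the step is not short. Only the term $k$
needs an argument. If $a\ne0$, then $a\ge c$ because denominators are
bounded, so $k\le C\|x^*\|/N$. If $a=0$, then $h\ne0$, and
\eqref{liouville} gives $c\le\|h^+\|(k+\|h^+\|)$. Hence $\|h^+\|\ge c'/k$
and $\|x^*\|\ge c''\mu^{Nk}/k$, which suffices.
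\end{proof}

We also need to control certain points that may lie inside the cone. Let
$W'$ be a rational subspace with $\dim W'\le n/2$. Suppose that it contains
a rational point $z_0$, vectors $v,w\in X$ and a rational subspace $J$ of
dimension at most one, where $v,w,J$ are independent. Say that $u$ is
\emph{adapted} to $(z_0,v,w,J)$ if
\[
 \nu v=w,\qquad\ker\nu=J\oplus\QQ w,\qquad
 W'=\ker\nu\oplus\QQ v\oplus H',
\]
where $H'\subset H$ is spanned by the first basis vectors of distinct
blocks of $A$. Then $H'\cap H^\pm=0$, and so $S^\pm\cap W'=\ker\nu$. Write
a point of $W'$ as $x=z_0+f+bw+\tau v+h$, with $f\in J$ and $h\in H'$.
Formula \eqref{parabola} becomes
\begin{equation}\label{adapted}
 u^kx=z_0+f+\bigl(b+Nk(2\tau+k)\bigr)w+(\tau+k)v+A^{Nk}h.
\end{equation}
The affine subspace $I\subset W'$ on which $h=0$ is invariant under $u$,
and all short steps take place in it.

\begin{lemma}\label{protect}
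\textup{(a)} Given finitely many middle subspaces that meet $J\oplus\RR w$
trivially, there is an adapted $u$ whose subspaces are transverse to all of
them.

\textup{(b)} Let $u$ be adapted. Let $Z\subset W'$ be an affine subspace on
which either $\tau$ is an affine function of $h$, or $b$ is an affine
function of $(\tau,h)$. There is $c>0$ such that, given $\varepsilon$, for
large $N$,
\[
 u^kx\in U\setminus W',\qquad\|u^kx\|\ge c(1+\|x\|)
 \qquad\bigl(x\in(Z\cap X)\setminus I,\ k\ne0\bigr).
\]
\end{lemma}
\begin{proof}
(a) Let $E$ be spanned by $v,w,J$ and a subspace of the same dimension as
$J$ that meets $W'$ trivially. Choose $H'$, and enlarge it to a complement
$H$ of $E$. The inequality $\dim W'\le n/2$ gives $2\dim H'\le\dim H$, so
adapted data exist. They remain adapted when moved by a rational matrix
$g$ fixing $W'$ pointwise. The real matrices of this kind act transitively
on the middle subspaces that meet $W'$ exactly in $\ker\nu$, and a generic
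such subspace is transverse to any one of the given ones. Each required
transversality is thus the nonvanishing of a nonzero polynomial in $g$. The
matrices $g$ form a Zariski open subset of a rational affine space, so some
rational $g$ meets all the requirements.

(b) Here $h$ is a nonzero vector of $H'$ with bounded denominators. Hence
$\|h^\pm\|\ge c\|h\|\ge c'$. Also $A^{Nk}h\notin H'$, so $u^kx\notin W'$.
Put
\[
 b'=b+Nk(2\tau+k),\qquad\Delta=|b'|+\mu^{N|k|}\|h\|.
\]
Then $Nk^2\|h\|=o(\Delta)$. In the first case of the hypothesis,
$|\tau|\le C\|h\|$, and therefore $|\tau|=o(\Delta)$ and $|b|=O(\Delta)$.
In the second, $|b|\le C(|\tau|+\|h\|)$, so that
\[
 2N|\tau|\le|b'|+|b|+Nk^2\le C|\tau|+O(\Delta),
\]
and again $|\tau|=o(\Delta)$ and $|b|=O(\Delta)$. In both cases
\eqref{adapted} gives $\|u^kx\|\ge c(\|f\|+\Delta)$, whereas
\[
 \dist(u^kx,S^+\cup S^-)\le C(|\tau|+|k|+\|h\|)=o(\Delta),\qquad
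 1+\|x\|\le C(\|f\|+\Delta).
\]
Both conclusions follow.
\end{proof}

Our first use of these transformations is to bring every orbit to a single
line. Write $X=P_0\oplus\dots\oplus P_s$, with each $P_j=\ZZ^2$. Let $L$ be
the set of points $(0,t)$ of $P_0$, and call $(0,t)$ the \emph{port} $t$.

Given a basis $v,w$ of $\ZZ^2$, an index $j$ and $\delta\in\{0,1\}$, define
a transformation \eqref{parabola} as follows. Take $H=0$, and let $\nu$ act
on every plane by $v\mapsto w\mapsto0$. For the vector $v$ of
\eqref{parabola} take the copy of $v$ in $P_j$. Let $z_0$ have component
$v/3$ in $P_0$, component $\delta v/2$ in $P_j$ if $j\ge1$, and no other
components. For each $j\ge1$ we use the six bases
\[
 (v,w)=\bigl((1,0),(-\kappa,1)\bigr),\quad\bigl((0,1),(1,-\kappa)\bigr),
 \qquad\kappa=3j,\ 3j+1,\ 3j+2,
\]
with $\delta=1$ exactly when $\kappa=3j$. For $j=0$ we use the single basis
$((1,0),(-1,1))$. Call these $6s+1$ transformations the \emph{collectors}.
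Each has a single subspace $S^+=S^-$. The vectors $w$ have distinct
directions, none of them vertical, so these subspaces are pairwise
transverse and meet $\RR L$ trivially.

Finally, when $W'\supset P_0$, let $u_0$ be any transformation adapted to
$J=0$ and the elements $z_0=(1/3,0)$, $v=(1,0)$, $w=(0,-1)$ of
$P_0\otimes\QQ$. Neither $u_0$ nor any collector has a short step in $X$,
since the $P_0$-component of $\nu(2y+kv)$ would be an element of $\ZZ-2/3$
times $w$.

\begin{lemma}\label{ports}
Every orbit of the group generated by $u_0$ and the collectors contains
ports $t$ with $t$ arbitrarily large and positive.
\end{lemma}
\begin{proof}
The collectors act separately on the planes. Fix $j\ge1$ and consider the
collector with $v=(1,0)$ and parameter $\kappa$. Its power with exponent
$k=\delta-2(x_1+\kappa x_2)$ takes the point $(x_1,x_2)$ of $P_j$ to
\[
 \sigma_\kappa(x_1,x_2)=(\delta-x_1-2\kappa x_2,\ x_2).
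\]
The product $\sigma_{3j}\sigma_{3j+1}\sigma_{3j+2}\sigma_{3j+1}$ is
translation by $(1,0)$. The other three collectors give translation by
$(0,1)$ in the same way. Hence the six collectors generate a group that is
transitive on $P_j$. They act linearly on $P_i$ for $i\ne0,j$. We can
therefore make the components in $P_1,\dots,P_s$ zero one after another,
and every orbit meets $P_0$.

The collector with $j=0$ preserves $P_0$, and its $k$th power takes a given
point to a point $(x_1,x_2)$ with $|x_1|\sim|x_2|\sim Nk^2$ as
$k\to\infty$. By \eqref{adapted}, the map $u_0^{-x_1}$ takes $(x_1,x_2)$ to
the port $x_2+Nx_1(x_1-2/3)$, which tends to $+\infty$.
\end{proof}

\section{A counter machine inside the lattice}
A counter machine has finitely many states and finitely many registers
holding nonnegative integers. At each step it increments a register, or
tests a register and decrements it if it is positive; the next state
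depends on the current state and the outcome of the test. Let
$T_0,T_1,\dots$ be a standard enumeration of the recursively enumerable
sets of nonnegative integers. There is a counter machine which, started
with $e$ and $t$ in two specified registers and zero in the others, reaches
its halting state $q_1$ if and only if $t\in T_e$ \cite{Min}.

Label the register for $e$ by the prime $11$, and the other registers by
distinct primes greater than $13$. Add two registers labelled $2$ and $3$,
and a new initial state $q_0$. While register $2$ is positive, a step in
state $q_0$ decrements it and increments both register $3$ and the register
for $t$. When register $2$ is zero, control passes to the old initial
state. Let $\Pi$ consist of all the labels together with $5$ and $7$. We
store the registers as the exponents of their labels in an integer $y$. A
step then has the form $(q,y)\mapsto(q',\rho y)$, where $q'$ and the
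rational number $\rho$ depend only on $q$ and on which primes of $\Pi$
divide $y$. The sum $\ord_2y+\ord_3y$ never changes.

For each $e\ge0$ we define a graph $\mathcal N$. Its vertex set is a
disjoint union of \emph{cells}: the line $L$ of ports $t$, a plane of pairs
$(x,y)\in\ZZ^2$, and for each state $q$ a line of symbols $[q,y]$ with
$y\in\ZZ$. Its edges are the following, where in (3)--(6) we require that
$13\nmid y$.
\begin{enumerate}
\item[(1)] $t\to(t,1)$.
\item[(2)] $(x,y)\to(x-1,2y)$.
\item[(3)] $(0,y)\to(0,5y)$.
\item[(4)] $(0,y)\to[q_0,11^ey]$, if no prime of $\Pi\setminus\{2,5\}$
divides $y$.
\item[(5)] $[q,y]\to[q',\frac75\rho y]$, if $q\ne q_1$ and $5\mid y$; when
$q'=q_1$ we also require that $25\nmid y$.
\item[(6)] $[q_1,y]\to[q_1,y/p]$, if $p$ is the least prime of $\Pi$
dividing $y$.
\end{enumerate}
Splitting $y$ into residue classes in (3)--(6), we see that the edges are
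given by a finite list of \emph{instructions}, whose length is independent
of $e$. Instruction (2) is an injective affine map of the plane, and is
said to have rank $2$. The others have rank $1$: they are affine bijections
between arithmetic progressions.

A \emph{cofactor} is an integer $\gamma$ prime to $13$ and to every prime
of $\Pi$. The edges of type (4) start at the vertices $(0,2^t5^j\gamma)$.
The exponent $j$ is an allowance of time: the run that follows such an edge
reaches $q_1$ if and only if the machine halts on $(e,t)$ after exactly $j$
steps. In that case call the edge \emph{accepting}. Let $\mathcal N'$ be
$\mathcal N$ without its accepting edges. For cofactors $\gamma$ and
$t\ge0$, let $\Theta_{\gamma,t}$ and $\Sigma_\gamma$ be the components of
$(0,2^t\gamma)$ and $[q_1,\gamma]$ in $\mathcal N'$.

\begin{lemma}\label{network}
The graph $\mathcal N'$ is a forest with the following properties.
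\begin{enumerate}
\item[(a)] A component contains at most one port. If it contains the port
$t$, then its vertices $(x,y)$ satisfy $|t|\le|x|+|y|$ and its vertices
$[q,y]$ satisfy $|t|\le|y|$.
\item[(b)] The components $\Theta_{\gamma,t}$ and $\Sigma_\gamma$ are all
distinct. The component $\Theta_{1,t}$ contains the port $t$, and the
others contain no port. The accepting edges lead from $\Theta_{\gamma,t}$
to $\Sigma_\gamma$, and there is exactly one for each cofactor $\gamma$ and
each $t\in T_e$.
\item[(c)] Uniformly in $e$, one can decide whether two vertices lie in the
same component. One can also decide whether the component of a vertex
contains a port, or is some $\Theta_{\gamma,t}$ or $\Sigma_\gamma$, and if
so which.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex $[q,y]$ has at most one outgoing edge. Every run of such edges is
finite, since (5) decreases $\ord_5y$ and (6) decreases $|y|$ without
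leaving the state $q_1$. So these edges form a forest, and each of its
trees has a last vertex that can be computed. Vertices with $13\mid y$ are
isolated in it. The other trees meeting the line of $q_1$ end at the
vertices $[q_1,\gamma]$, and receive only accepting edges. On each
remaining tree the cofactor part of $y$ and the numbers $\ord_2y+\ord_3y$
and $\ord_5y+\ord_7y$ are constant. These three values determine at most
one edge of type (4) that could enter the tree, and running the machine
shows whether it does.

In the plane, the edges (2) form disjoint paths, each meeting the line
$x=0$ at most once. The edges (3) form disjoint rays in that line, and the
edges (1) are pendant. It follows that $\mathcal N'$ is a forest, and
following these trees, paths and rays gives (c).

On a component that meets the plane at a point with $y\ne0$, both the
cofactor part of $y$ and the number $x+\ord_2y+\ord_3y$ are constant. Here
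we read $x$ as $0$ on the lines of states. At the neighbour of the port $t$
the two values are $1$ and $t$. This proves (a) and the first two
assertions of (b). The last assertion follows from the description of the
accepting edges.
\end{proof}

We now realize $\mathcal N$ by short steps. Let $W\supset L$ be a rational
subspace, and choose an affine basis of the lattice $W\cap X$ containing
the ports $0$ and $1$. Identify the cells with the integral affine spans of
disjoint sets of two or three basis points, the cell of ports being $L$
itself. Reserve $2d+2$ further basis points, called \emph{fresh}, for each
instruction of rank $d$. This uses a space $W$ of a certain dimension
$n_0$, independent of $e$.

For an instruction $\phi$ of rank $d$, form a sequence $p_0,\dots,p_{4d+3}$.
Its first $d+1$ terms are an affine basis of the domain of $\phi$ over
$\ZZ$, the next $2d+2$ are the fresh points of $\phi$, and the last $d+1$
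are $\phi(p_0),\dots,\phi(p_d)$. For instruction (2) take
$p_0,p_1,p_2=(0,0),(1,0),(0,1)$. The \emph{windows} of $\phi$ are the real
affine spans of the lists $p_j,\dots,p_{j+d+1}$, for $0\le j\le3d+2$. The
points $p_j$ and $p_{j+d+1}$ are the \emph{ends} of the window, and at least
one of them is fresh. Let $\Omega$ be the set of all lattice points in cells
and windows.

A list that includes one of the first $d+1$ terms stops at or before
$p_{2d+1}$. A list that includes one of the last $d+1$ terms starts at or
after $p_{2d+2}$. So if two lists share a fresh point, their union is
affinely independent. Since a nonzero coefficient at a fresh point can be
read off in the affine basis of $W$, we obtain the following fact.
\begin{quote}
$(\dagger)$ A point of a window whose coefficients at both ends are nonzero
lies in no other window and in no cell. Likewise, a direction vector of a
window with both end coefficients nonzero is parallel to no other window
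and to no cell.
\end{quote}
With the $j$th window we associate the data
\[
 z_0=p_{j+1},\quad v=p_j-p_{j+d+1},\quad w=p_j+p_{j+d+1}-2z_0,\quad
 J=\QQ(p_{j+1}-p_{j+d}).
\]
For a transformation $u$ adapted to these data, with $W'\supset W$, the
invariant subspace $I$ is the window. The end coefficients of a point of
$I$ are $b+\tau$ and $b-\tau$.

Fact $(\dagger)$ has two consequences. First, a vector with $\tau=0$ and
$h=0$ that is parallel to another window or to a cell has $b=0$. So $b$ is
an affine function of $(\tau,h)$ on the other windows and on the cells, and
Lemma~\ref{protect}(b) applies to them. Second, the spaces $J\oplus\RR w$
of the various windows and the line $\RR L$ meet one another trivially.
Indeed, by $(\dagger)$ a common vector lies in the relevant spaces $J$, and
these vanish in rank $1$. In rank $2$ they are spanned by the nine vectors
$p_1-p_2,\dots,p_9-p_{10}$. Seven of these involve different sets of fresh
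points, and the other two are $(1,-1)$ and $(-1,0)$ in the plane cell.

Fix an adapted transformation for every window. Call an orbit in $X$ of
such a transformation \emph{inner} if it lies in the corresponding window.
A point of a window is \emph{marginal} if one of its end coefficients is
zero, that is, if $|b|=|\tau|$. As the centre of an inner orbit take its
least marginal point if it has one, and its least point otherwise. Let
$\mathcal M$ be the graph on $\Omega$ formed by the stars of the inner
orbits.

\begin{lemma}\label{realize}
For large $N$, the graph $\mathcal M$ is obtained from a subdivision of
$\mathcal N$ by attaching pendant vertices and adding components that are
stars or single points. Let $\mathcal M'$ be obtained from $\mathcal M$ by
deleting the first edge of each subdivided accepting edge. Then
$\mathcal M'$ is a forest, and Lemma~\ref{network}(c) holds for it. There
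is a constant $C$, independent of $N$, such that $|t|\le C(1+\|x\|)$
whenever $x$ lies in the component of the port $t$ in $\mathcal M'$.
\end{lemma}
\begin{proof}
Let $x$ be a marginal lattice point of a window, and let $k\ne0$. If
$2\tau+k\ne0$, then $N|k(2\tau+k)|\ge3(|\tau|+|k|)$ for large $N$, since
$\tau$ has bounded denominator. By \eqref{adapted} the $w$-coordinate of
$u^kx$ then exceeds $|\tau|+|k|$ in absolute value. Hence $u^kx$ is not
marginal, and
\begin{equation}\label{pendant}
 \|x\|\le C(1+\|u^kx\|).
\end{equation}
If $2\tau+k=0$, then $u^kx$ is obtained from $x$ by exchanging the two end
coefficients, and \eqref{pendant} holds again. So an inner orbit has at
most two marginal points. It has two exactly when it contains a marginal
point for which $2\tau$ is a nonzero integer. By $(\dagger)$, its other
points lie in no other window and in no cell. They are pendant vertices of
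$\mathcal M$, unless the orbit has no marginal point, in which case its
star is a whole component.

A marginal lattice point with $2\tau\in\ZZ$ has integral coefficients at
both ends and at all fresh points. The coefficients sum to $1$, so a single
remaining coefficient is also integral. Two coefficients remain only in the
first and last windows of instruction (2). They are then integral because
$p_1-p_2$ and $p_9-p_{10}$ are primitive vectors.

Now let $a=\sum_{i=0}^d\beta_ip_i$ be in the domain of an instruction
$\phi$. Extend the integers $\beta_i$ with period $d+1$, and put
\[
 a_j=\sum_{i=j}^{j+d}\beta_ip_i\qquad(0\le j\le3d+3).
\]
Then $a_0=a$ and $a_{3d+3}=\phi(a)$. By the two preceding paragraphs, the
pairs of marginal points that share an inner orbit are exactly the pairs
$a_j\ne a_{j+1}$. If $a_j$ has no nonzero fresh coefficient, it belongs to
an initial run of terms equal to $a$ or to a final run of terms equal to
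$\phi(a)$. Otherwise it lies in no cell, and by the affine independence
noted above it determines $\phi$ and the $\beta_i$. In that case
$a_j=a_{j'}$ forces all intermediate terms to be equal. Thus, with
repetitions removed, the sequences $(a_j)$ are paths with disjoint nonempty
interiors, one for each edge of $\mathcal N$. This proves the description
of $\mathcal M$.

The $\beta_i$ are affine functions of $a_j$, so $\|a\|\le C(1+\|a_j\|)$.
Together with \eqref{pendant} and Lemma~\ref{network}(a), this gives the
bound for $|t|$. By \eqref{pendant}, the centre of an inner orbit can be
found by a finite search. The assertions about $\mathcal M'$ now follow
from Lemma~\ref{network}.
\end{proof}

From now on $\Theta_{\gamma,t}$ and $\Sigma_\gamma$ denote the
corresponding components of $\mathcal M'$, and the deleted edges are called
accepting. Lemma~\ref{network}(b) remains valid.

\section{Joining the orbits with finitely many generators}
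\begin{proof}[Proof of the affine assertion of Theorem~\ref{main}(b)]
Take $n=2s+2>2n_0$ from Lemma~\ref{linear}, and define the collectors.
Choose $A$ in Lemma~\ref{thin} with $H^+$ transverse to their subspaces; we
call $H^+$ the subspace of $\Lambda$. Choose a generic rational subspace
$W\supset L$ of dimension $n_0$. It meets all these subspaces trivially,
and $W\cap P_0=L$. Put $W'=W+\QQ P_0$, so that $\dim W'\le n/2$.

Fix $e$ for the moment, and construct the windows in $W$. By
Lemma~\ref{protect}(a), choose $u_0$ and then one adapted transformation
for each window, so that the subspaces of each are transverse to all those
chosen earlier. The lemma applies because the new space $J\oplus\RR w$ lies
in $W$, while an earlier adapted subspace meets $W'$ only in its own space
$J\oplus\RR w$.

Our factors $G_i$ are $\Lambda$ and the infinite cyclic groups generated by
$u_0$, the collectors and the window transformations. We write
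$G_0=\langle u_0\rangle$. The number $r$ of cyclic factors depends on
neither $e$ nor $\Lambda$. Choose $\varepsilon$ so small that the cones
$U_i$ of the factors are disjoint and that those of $\Lambda$ and the
collectors miss $W$. Put
\[
 \Omega_0=\Omega\setminus L,\qquad D_i=(U_i\cap X)\setminus\Omega_0.
\]
Lemma~\ref{protect}(b) applies to each window transformation on the other
windows and the cells. It applies to $u_0$ on $W$, since $W\cap P_0=L$
makes $\tau$ an affine function of $h$ there. Let $c\le1$ be a constant
valid in all these cases. Let $C\ge1$ be as in Lemma~\ref{realize}, and
take $K>C/c$. Finally, take $N$ large enough for all the preceding lemmas.

\medskip\noindent\emph{The outer orbits.}
Call an orbit of a factor \emph{outer} if it is not inner. Outer orbits
have no short steps. Let $x\ne x'$ lie in an outer orbit of $G_i$, with
$x\notin D_i$. We claim that $x'\in D_i$ and that
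\begin{equation}\label{growth}
 \|x'\|>K(1+\|x\|)\quad\text{if }x\notin\Omega_0,\qquad
 \|x'\|\ge c(1+\|x\|)\quad\text{if }x\in\Omega_0.
\end{equation}
Suppose first that $x\in\Omega_0$ and that $G_i$ has an adapted generator.
Then $x\notin I$: for a window this is because the orbit is outer, and for
$u_0$ it is because $W\cap P_0=L$. So Lemma~\ref{protect}(b) proves the
claim. In all other cases $x\notin U_i$, and the step to $x'$ is outward by
Lemma~\ref{thin} or Lemma~\ref{outward}. If $x'$ were in $\Omega_0$, then
$U_i$ would meet $W$, so the generator would be adapted, and the first case
applied to $x'$ would give $x\in U_i$. Hence $x'\in D_i$.

An outer orbit of $G_i$ thus has at most one point outside $D_i$. Take that
point as its centre, or the least point if there is none. Call the centre
the \emph{parent} of the other points of the orbit. Those points lie in
$D_i$, and the sets $D_i$ are disjoint. So every point has at most one
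parent, and the points of $\Omega_0$ have none. Let $\mathcal F$ be the
graph of edges from points to their parents. The star graph is
$\mathcal G=\mathcal F\cup\mathcal M$. Put
$\mathcal G'=\mathcal F\cup\mathcal M'$.

\medskip\noindent\emph{The graph $\mathcal G'$ is a forest.}
Suppose that $x$ is the parent of $x'$ in an orbit of $G_i$, and that $x$
itself has a parent. Then $x\in D_j$ for some $j\ne i$, so
$\|x'\|>K(1+\|x\|)$ by \eqref{growth}. Every chain of parents therefore
ends.

Suppose that the chain from a port $t$ ends at $x\in\Omega_0$. Nonzero
ports lie in $U_0$, and $0$ has no parent, so the first parent is taken in
an orbit of $u_0$. It lies in $P_0\setminus L$, hence outside $\Omega_0$.
The chain thus has at least two steps, and \eqref{growth} gives
$|t|>Kc(1+\|x\|)$. If the component of $x$ in $\mathcal M'$ contains a port
$t'$, then Lemma~\ref{realize} and the choice of $K$ give
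\begin{equation}\label{descent}
 |t'|\le C(1+\|x\|)<|t|.
\end{equation}

Contract each component of the forest $\mathcal M'$ to one vertex. Such a
component contains at most one port, and its other points have no parent.
So each vertex of the contracted graph still has at most one parent. By
\eqref{descent}, every chain of parents in this graph ends as well. It
follows that $\mathcal G'$ is a forest, and that each of its trees contains
exactly one contracted vertex without a parent. In particular, components
of $\mathcal M'$ that contain no port lie in different trees of
$\mathcal G'$. All orbits of $u_0$ and of the collectors are outer, so by
Lemma~\ref{ports} every tree of $\mathcal G'$ contains arbitrarily large
positive ports.

\medskip\noindent\emph{The construction is effective in $e$.}
The choices made before $e$ was fixed are finite in number. The adapted
transformations are specified by rational data subject to conditions that
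can be checked by linear algebra over $\QQ(\sqrt5)$, so they can be found
by search. The constants in Lemmas~\ref{thin}, \ref{outward},
\ref{protect} and~\ref{realize} come from these data and a fixed rational
value of $c_0$. They are obtained by taking denominators, norms of linear
maps and minima over explicit finite sets. Hence suitable rational
$\varepsilon$ and $K$, and a suitable $N$, can be computed from $e$.

Membership in $D_i$ is decidable. So is the question whether two points lie
in the same orbit of $G_i$. For $G_i=\Lambda$ this uses Lemma~\ref{linear}
and the hypothesis that $\Lambda$ is recursive. By \eqref{growth}, the
centre of the outer orbit of $x'$ has norm at most $\|x'\|/c$, so parents
can be computed. Using Lemma~\ref{realize}, we can then follow any point to
the last vertex of its chain in the contracted graph. We can therefore
decide whether two points lie in the same tree of $\mathcal G'$. We can
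also decide whether a tree contains $\Sigma_1$, or contains some
$\Theta_{\gamma,t}$ with $\gamma\ne1$, and in that case find $t$.

\medskip\noindent\emph{Choice of the program.}
For a tree $\mathcal C$ of $\mathcal G'$, put $\eta(\mathcal C)=t$ if
$\mathcal C$ contains some $\Theta_{\gamma,t}$ with $\gamma\ne1$, and
$\eta(\mathcal C)=-1$ otherwise. This is well defined, since those
components have no ports. Let $\pi(\mathcal C)$ be the least port in
$\mathcal C$ that exceeds $\eta(\mathcal C)$. Define a set $T_e'$ of
nonnegative integers by recursion on $t$. If $\mathcal C$ is the tree
containing the port $t$, then
\[
 t\in T_e'\iff t=\pi(\mathcal C),\quad\Sigma_1\not\subset\mathcal C
 \quad\text{and}\quad\eta(\mathcal C)\notin T_e'.
\]
The recursion is legitimate because $\eta(\mathcal C)<\pi(\mathcal C)$. The
set $T_e'$ is decidable uniformly in $e$, so there is a total computable
function $f$ with $T_e'=T_{f(e)}$. Kleene's recursion theorem
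\cite[\S11.2]{Rog} states that for every total computable $f$ there is an
index $e$ with $T_{f(e)}=T_e$. Fix such an $e$.

The graph $\mathcal G$ is obtained from the forest $\mathcal G'$ by
restoring the accepting edges. By Lemma~\ref{network}(b) these lead from
$\Theta_{\gamma,t}$ to $\Sigma_\gamma$ for $t\in T_e=T_e'$, and for
$\gamma=1$ they start in the tree of the port $t$. No accepting edge starts
in the tree of $\Sigma_1$. Let $\mathcal C$ be any other tree. If
$\eta(\mathcal C)\notin T_e$, then exactly one accepting edge starts in
$\mathcal C$, namely the one for $\gamma=1$ and $t=\pi(\mathcal C)$, and it
leads to $\Sigma_1$. If $\eta(\mathcal C)\in T_e$, then $\mathcal C$
contains no port in $T_e$, and again exactly one accepting edge starts in
it. That edge leads to some $\Sigma_\gamma$ with $\gamma\ne1$, whose tree
has $\eta=-1$ and so falls under the first case.

Thus every tree other than that of $\Sigma_1$ has exactly one outgoing
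accepting edge, and these edges lead to the tree of $\Sigma_1$ in at most
two steps. Hence $\mathcal G$ is a tree. By \eqref{tree}, the group
$\Lambda*F_r$ acts regularly on $X$.
\end{proof}

\section{The braces and their cocycles}
\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Let $\Gamma\le\Aff_n(\ZZ)$ be regular. The bijection $g\mapsto g0$ carries
the multiplication of $\Gamma$ to a group operation $\circ$ on $\ZZ^n$. If
$x=g0$, then $x\circ y=gy$, so the map $y\mapsto x\circ y-x$ is the linear
part of $g$. It is additive, and $(\ZZ^n,+,\circ)$ is a left brace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
(a) The multiplicative group of a left brace $B$ acts regularly on $B$ by
the maps $y\mapsto x\circ y$. It therefore embeds in
$(B,+)\rtimes\operatorname{Aut}(B,+)$. If $(B,+)$ is the direct sum of
$\ZZ^n$ and a finite group, this semidirect product contains
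$\Aff_n(\ZZ)\le\GL_{n+1}(\ZZ)$ with finite index. Induction then gives it a
faithful integral representation. Hence (i) implies (ii). The group
$\GL_m(\ZZ)$ is finitely presented and is a recursive subgroup of itself,
so Theorem~\ref{main}(b) shows that (ii) implies (iii). Clearly (iii)
implies (i).

(b) If $\Lambda$ is finitely generated and recursive, then it is a retract
of the finitely generated group $\Lambda*F_r$, to which
Theorem~\ref{main}(b) applies. Conversely, let
$\Gamma\le\Aff_n(\ZZ)\le\GL_{n+1}(\ZZ)$ be finitely generated and regular,
and let $\varphi$ be a retraction of $\Gamma$ onto $\Lambda$. Given a
matrix $g$, first check that it lies in $\Aff_n(\ZZ)$. Then enumerate words
in the generators of $\Gamma$ until one is found that takes $0$ to $g0$. By
regularity, $g\in\Gamma$ exactly when this word represents $g$. In that
case the word allows us to compute $\varphi(g)$, and $g\in\Lambda$ exactly
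when $\varphi(g)=g$. So $\Lambda$ is a recursive subgroup of
$\GL_{n+1}(\ZZ)$.
\end{proof}

\begin{corollary}
For every $m$ there are $n,r$ and a finitely presented subgroup
$\Gamma_0\le\GL_n(\ZZ)$, isomorphic to $\GL_m(\ZZ)*F_r$, with a bijective
cocycle $\Gamma_0\to\ZZ^n$ for its natural action.
\end{corollary}
\begin{proof}
Take the regular group $\Gamma\cong\GL_m(\ZZ)*F_r$ of
Theorem~\ref{main}(b). Its translations form an abelian normal subgroup. A
free product of two nontrivial groups, not both of order two, has no
nontrivial abelian normal subgroup. So passing to linear parts maps
$\Gamma$ isomorphically onto a subgroup $\Gamma_0$ of $\GL_n(\ZZ)$. The map
sending the linear part of $g$ to $g0$ is a cocycle, and it is a bijection
because $\Gamma$ is regular.
\end{proof}

\end{document}
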